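\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathbf r}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
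\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Singular K3 surfaces of Picard rank 1]{Derived automorphism groups of singular K3 surfaces of Picard rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Bayer and Bridgeland on K3 surfaces of Picard rank 1 to surfaces with rational double points. For any configuration of singularities, the distinguished component of the space of stability conditions is contractible. If the surface is locally factorial, every autoequivalence preserves this component, and the numerically trivial autoequivalences form the product of a finite group, $\Z$ and a free group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

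\section{Introduction}

Let $Y$ be a complex projective K3 surface with at worst rational double points. We write $D(Y)=D^b\Coh(Y)$, and $\Aut D(Y)$ for its group of exact $\C$-linear autoequivalences. When $Y$ is smooth, Bridgeland \cite{Br08} conjectured a description of this group in terms of stability conditions, and Bayer and Bridgeland \cite{BB} proved it in Picard rank 1.

Their theorem applies at a very general point of the moduli space of polarized K3 surfaces, but nowhere on its discriminant. A very general member of an equisingular stratum of the discriminant again has Picard rank 1, although its minimal resolution can have Picard rank as large as 20. This paper treats these surfaces.

\subsection*{Mukai lattice}
Let $f\colon X\to Y$ be the minimal resolution, with exceptional curves $C_1,\dots,C_n$. Mukai vectors of objects of $D(X)$ lie in $\N(X)=\Z\oplus\NS(X)\oplus\Z$, and $\chi(E,F)=-(v(E),v(F))$ for the Mukai pairing. The sheaves $S_i=\O_{C_i}(-1)$ have classes $\delta_i=(0,C_i,0)$, which span a negative definite root lattice $R$. Its orthogonal complement
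\[\Lambda=R^\perp=\Z\oplus\Pic(Y)\oplus\Z\]
has signature $(2,\rho(Y))$, where $\rho(Y)$ is the rank of $\Pic(Y)$. It is the lattice of classes of perfect complexes on $Y$.

Write $v\mapsto\bar v$ for the orthogonal projection $\N(X)\to\Lambda\otimes\Q$. Every object of $D(Y)$ has the form $f_*E$, and its numerical class is $\bar v(E)$. Autoequivalences of $D(Y)$ act on $\Lambda$ by isometries. We denote the kernel of this action by $\Aut^0D(Y)$. When $\rho(Y)=1$ it contains the finite group $\Aut Y$.

\subsection*{Stability conditions}
Let $\Stab(Y)$ be the space of numerical stability conditions on $D(Y)$ with the support property. Their central charges are given by pairing with vectors $\Omega\in\Lambda\otimes\C$. The vectors whose real and imaginary parts span a positive definite plane form two connected components. Let $\P^+(Y)$ be the one containing $\exp(i\omega)$ for $\omega$ ample, and put
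\[\Delta(Y)=\{\bar\delta:\delta\in\N(X)\setminus R,\ \delta^2=-2\},\qquad
\P_0^+(Y)=\P^+(Y)\setminus\bigcup_{\delta\in\Delta(Y)}\delta^\perp.\]
The classes in $\Delta(Y)$ need not be represented by perfect complexes. Bridgeland's covering theorem for $X$ has the following consequence in any Picard rank.

\begin{thm}\label{cover}
There is a connected component $\Stab^\dagger(Y)\subset\Stab(Y)$ which is a normal covering space of $\P_0^+(Y)$, and which contains stability conditions with all skyscraper sheaves stable of the same phase. The deck transformations are induced by a homomorphism $\pi_1(\P_0^+(Y))\to\Aut^0D(Y)$.
\end{thm}

Let $\Stab^*(Y)$ be the union of the images of $\Stab^\dagger(Y)$ under all autoequivalences.

\subsection*{Main result}
For smooth $Y$, the following is \cite[Theorem 1.3]{BB}.

\begin{thm}\label{main}
Let $Y$ be a projective K3 surface with rational double points and $\rho(Y)=1$.
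\begin{itemize}
\item[(a)] The component $\Stab^\dagger(Y)$ is contractible.
\item[(b)] If $Y$ is locally factorial, then every autoequivalence preserves $\Stab^\dagger(Y)$. Hence $\Stab^*(Y)$ is contractible.
\end{itemize}
\end{thm}

When $\rho(Y)=1$, the quotient $\P_0^+(Y)/\GL_2^+(\R)$ is the hyperbolic plane with a discrete set of \emph{holes} removed. We deduce the following.

\begin{thm}\label{group}
Assume that $\rho(Y)=1$. The subgroup of $\Aut^0D(Y)$ preserving $\Stab^\dagger(Y)$ is
\[\Aut Y\times\Z[2]\times\mathbb F,\]
where $\mathbb F$ is a free group with one generator for each hole. If $Y$ is locally factorial, this is the whole of $\Aut^0D(Y)$.
\end{thm}

Part (a) of Theorem \ref{main} applies, for instance, to a very general Kummer quartic with its sixteen nodes. The hypothesis in (b) says that $\N(X)=\Lambda\oplus R$. It holds for a very general quartic with one node. By \cite[Corollary 2.9]{Mo}, there are locally factorial examples in every degree for every ADE configuration with $n\le9$.

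The flow used in \cite{BB} depends on the fact that the stable factors of a point have classes of non-positive square. Projection to $\Lambda$ increases squares, so this fact is not available on $Y$. We work with masses instead, and prove two inequalities on $X$. Proposition \ref{two} shows that masses remain convex along geodesics which pass through holes; this gives (a). Proposition \ref{cone} shows that the sum of the cohomology objects of a point, in a suitable heart, still has non-positive square after projection; this leads to (b). We do not use the theorem of \cite{BB}, so we also obtain a new proof of it.

\begin{remarks}
\begin{itemize}
\item[(a)] We expect $\Stab^*(Y)$ to be contractible for every K3 surface with rational double points. We prove neither part of Theorem \ref{main} for $\rho(Y)>1$, and we do not prove (b) without factoriality. The main missing step for the latter is Lemma \ref{window} at a hole whose massless object is not perfect.

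\item[(b)] For smooth K3 surfaces, Ouchi \cite{Ou} has shown that $\Stab^*(X)=\Stab(X)$. Fan, Lee and Li \cite{FLL} prove that $\Stab^\dagger(X)$ is contractible provided that masses are convex on a metric completion, and they announce a proof of this convexity in all Picard ranks. We do not use the announced result. The idea of deducing simple connectedness from convexity, and Lemma \ref{convex}, are theirs. The free group in the smooth case of Theorem \ref{group} was identified by Kawatani \cite{Ka}.

\item[(c)] Stability conditions on singular surfaces were constructed by Langer \cite{La} and Chou \cite{Ch24}. Their relation to the boundary of $\Stab(X)$ is studied in \cite{Ch26}. Our proof of Theorem \ref{cover} is an instance of the passage to a quotient by massless objects developed in \cite{Bo,BPPW}. We give the details because the rest of the paper relies on them.
\end{itemize}
\end{remarks}

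\section{Preliminaries}

All functors are derived. We write $\hom$ for $\dim\Hom$.

\subsection*{The resolution}
Let $\A_0$ be the extension closure of the $S_i$, and let $\K\subset D(X)$ be the triangulated subcategory they generate. We use the following facts.
\begin{itemize}
\item[(R1)] The functor $f_*$ induces an equivalence $D(X)/\K\cong D(Y)$ \cite[Theorem 2.14]{BKS}. Perverse coherent sheaves form a heart in $D(X)$ in which the $S_i$ are simple, and which $f_*$ maps exactly to $\Coh Y$ \cite{Br02,VdB}.
\item[(R2)] By the McKay correspondence \cite{KV,VdB}, $\A_0$ is the category of finite-dimensional modules over the preprojective algebra of the Dynkin diagram of $R$. This algebra is finite-dimensional and self-injective \cite{BBK}. Its Nakayama functor $\nu$ is therefore an exact autoequivalence of $\A_0$. It satisfies $\nu S_i=S_{i^*}$ for a diagram involution $i\mapsto i^*$, and $\Hom(-,\nu P)=\Hom(P,-)^*$ for $P$ projective.
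\item[(R3)] Equivalences preserve perfect complexes, since these are the homologically finite objects \cite[Proposition 1.11]{Or}. The functor $f^*$ embeds them fully faithfully in $\K^\perp$. Serre duality $\Hom^i(P,F)\cong\Hom^{2-i}(F,P)^*$ holds on $Y$ when $P$ is perfect.
\end{itemize}
We also recall that the inverse of an ADE Cartan matrix has non-negative entries.

\subsection*{Stability conditions}
We refer to \cite{Br07} for the definitions. We write $\tau_{>\theta}E$ and $\tau_{\ge\theta}E$ for the steps of the Harder--Narasimhan (HN) filtration of $E$. The \emph{mass} $m_\sigma(E)$ is the sum of the numbers $|Z(F)|$ over the stable factors $F$ of $E$. Stability of an object is an open condition and semistability is closed. On a compact set of stability conditions, a given object has finitely many walls.

Along a path on which $\Im(e^{-i\pi\theta}Z)$ is constant, the truncations $\tau_{>\theta}$ and $\tau_{\ge\theta}$ are constant. Indeed, let $F$ be semistable of phase $\phi\ge\theta$ close to $\theta$. Its last factor at a nearby point is a quotient of $F$ in $\P(\theta-\frac12,\theta+\frac12]$. So $\Im(e^{-i\pi\theta}Z)$ is non-negative on that factor, and positive if $\phi>\theta$.

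\begin{lemma}\label{constant}
Let $\sigma_s$, for $s\in(0,\epsilon]$, be a path whose central charges are polynomial in $s$. Suppose that only finitely many classes occur among the stable factors of $E$ along the path. Then for small $s$ the HN filtration and the stable factors of $E$ do not depend on $s$.
\end{lemma}

\begin{proof}
For any two classes $v,w$ which occur, the sign of $\Im Z_s(v)\overline{Z_s(w)}$ is constant for small $s$. Stable factors remain stable nearby, and their phases remain in the same order. So the filtration is locally constant.
\end{proof}

The following is known about the smooth surface $X$.
\begin{itemize}
\item[(S1)] The map $\Stab^\dagger(X)\to\P_0^+(X)$ is a normal covering. Its deck group is the group of cohomologically trivial autoequivalences preserving $\Stab^\dagger(X)$ \cite[Theorem 1.1]{Br08}.
\item[(S2)] Call a stability condition \emph{geometric} if all $\O_x$ are stable of phase 1. If such a stability condition has charge $\exp(\beta+i\omega)$ with $\omega^2>2$, then $\omega$ is ample and the heart is the tilt of $\Coh X$ at the slope $\beta\cdot\omega$. Conversely, for $\omega$ ample with $\omega^2>2$ this defines a point of $\Stab^\dagger(X)$, depending continuously on $(\beta,\omega)$ \cite[Sections 6, 10, 11]{Br08}.
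\item[(S3)] Let $\sigma\in\Stab^\dagger(X)$, and suppose that $v^2\ge-2$ and $Z(v)\in\R_{>0}e^{i\pi\phi}$. Then there are semistable objects of class $v$ and phase $\phi$. Suppose that all of them are stable, that $v^2=0$, and that $(v,w)=-1$ for some $w\in\N(X)$. Then they are the images of the skyscraper sheaves under an equivalence $D(X')\to D(X)$, where $X'$ is a smooth projective K3 surface \cite[Sections 6, 7]{BM}.
\end{itemize}
By Serre duality, a stable object of $D(X)$ has $v^2\ge-2$. Between non-isomorphic stable objects of the same phase only $\Hom^1$ can be nonzero, so their classes pair non-negatively.

\section{Massless objects}\label{sec:massless}

\subsection*{Approaching the boundary}
Fix $\Omega_0\in\P^+(X)$. The classes of square $-2$ orthogonal to $\Omega_0$ form a finite root system $\Delta_0$; choose simple roots $\gamma_1,\dots,\gamma_m$. By the proof of \cite[Lemma 8.1]{Br08}, there is a constant $c>0$ with
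\begin{equation}\label{support}
|(\Omega_0,v)|\ge2c\|v\|\quad\text{for all }v\in\N(X)\setminus\Delta_0\text{ with }v^2\ge-2.
\end{equation}
For $\rr\in(0,\epsilon]^m$, let $\eta(\rr)$ be the vector in the real span of $\Delta_0$ with $(\eta(\rr),\gamma_i)=r_i$. Put
\[\Omega(\rr,t)=\Omega_0+e^{i\pi t}\eta(\rr),\qquad t\in\R.\]
We take $\epsilon$ so small that these vectors lie in $\P^+(X)$ and satisfy $|(\Omega(\rr,t),v)|\ge c\|v\|>\epsilon$ for all nonzero $v$ as in \eqref{support}. They then lie in $\P_0^+(X)$, and we choose a continuous lift $\sigma(\rr,t)\in\Stab^\dagger(X)$.

A stable object is called \emph{massless} if its class lies in $\Delta_0$, and \emph{massive} otherwise. The next lemma adapts \cite[Lemmas 5.3 and 5.4]{BB}.

\begin{lemma}\label{massless}
\begin{itemize}
\item[(a)] There are objects $T_i$ of class $\gamma_i$ which are stable of phase $t$ in every $\sigma(\rr,t)$. The massless stable objects are their shifts.
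\item[(b)] There is a constant $\kappa$ such that, whenever $r_i'\le r_i$ for all $i$,
\[m_{\sigma(\rr',t)}(E)\le e^{\kappa|\rr-\rr'|}\,m_{\sigma(\rr,t)}(E).\]
For $t$ in a compact interval, only finitely many classes occur among the stable factors of a given object $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A semistable object of class $\gamma_i$ and phase $t$ has mass at most $\epsilon$. So the classes of its stable factors are positive roots, and it is stable. Such an object exists at one point by (S3), and the locus where it is stable is open and closed. Any massless stable object has a shift of phase $t$. The class of this shift is a positive root, so it pairs negatively with some $\gamma_i$, and the shift is $T_i$.

(b) Along the segment from $\rr$ to $\rr'$, the mass of $E$ is continuous and piecewise differentiable. The massless factors get lighter. The mass of a massive factor has bounded logarithmic derivative, because $|Z(v)|\ge c\|v\|$. This gives the inequality. The mass of $E$ is therefore bounded for $t$ in a compact interval, which bounds the classes of its massive factors.
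\end{proof}

Let $\B$ be the extension closure of the $T_i$. It is a Serre subcategory of $\P(t)$. Call $\theta\in\R$ \emph{generic} if $e^{-i\pi\theta}(\Omega_0,v)$ is never a nonzero real number for $v\in\N(X)$. This excludes a countable set.

\begin{lemma}\label{trunc}
Let $E\in D(X)$, let $\theta$ be generic, and let $k\in\Z$. There is a morphism $E(\theta,k)\to E$ such that, for all sufficiently small $\rr$,
\[E(\theta,k)=\begin{cases}\tau_{>\theta}E&\text{in }\sigma(\rr,t)\text{ for }\theta-k-1<t\le\theta-k,\\
\tau_{\ge\theta}E&\text{in }\sigma(\rr,t)\text{ for }t=\theta-k-1.\end{cases}\]
The cone of $E(\theta,k)\to E(\theta,k-1)$ is the HN factor of phase $\theta$ at $t=\theta-k$, and it lies in $\B[k]$.
\end{lemma}

\begin{proof}
By Lemma \ref{massless}(b), for small $\rr$ and bounded $t$ no massive factor of $E$ has phase $\theta$. If $t\notin\theta+\Z$ then no factor at all has this phase, so $\tau_{>\theta}E$ is locally constant. At $t=\theta-k$ the factor of phase $\theta$ lies in $\B[k]$. Nearby it remains semistable, of phase $t+k$, and the other factors keep their phases away from $\theta$.
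\end{proof}

\subsection*{The distinguished component}
Let $\alpha\in R\otimes\Q$ be the divisor class with $\alpha\cdot C_i=1$ for all $i$. For $\Omega_0\in\P_0^+(Y)$ we can take $\gamma_i=\delta_i$ above, and then $\eta(s,\dots,s)=s\alpha$. Consider the contractible set
\[\V=\{\exp(\beta+i\omega):\beta,\omega\in\Pic(Y)\otimes\R,\ \omega\text{ ample},\ \omega^2>2\}.\]
It lies in $\P_0^+(Y)$. Indeed, by the Hodge index theorem a class of rank $r$ orthogonal to $\exp(\beta+i\omega)$ has square at most $-r^2\omega^2$. A class of square $-2$ must therefore have rank zero, and then it lies in $R$.

Let $\tP$ be the universal cover of $\P_0^+(Y)$, write $\Omega_x$ for the image of $x\in\tP$, and fix a lift $\V\subset\tP$. For $x\in\V$ and small $s>0$, the class $\omega+s\alpha$ is ample on $X$. After rescaling its imaginary part, $\Omega_x+is\alpha$ has the form $\exp(\beta+i\omega')$, with $\omega'$ a multiple of $\omega+s\alpha$ of square $\omega^2$. So $\Omega_x+is\alpha$ is the charge of a unique geometric stability condition. By (S1), these extend to a continuous family
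\[\sigma(x,s,t)\in\Stab^\dagger(X)\quad\text{with charge}\quad\Omega_x+se^{i\pi t}\alpha,\]
which is geometric for $x\in\V$ and $t=\frac12$. Here $x\in\tP$, $t\in\R$ and $0<s\le\epsilon(\Omega_x)$, for a sufficiently small continuous function $\epsilon>0$.

\begin{lemma}\label{curves}
The sheaf $S_i$ is stable of phase $t$ in every $\sigma(x,s,t)$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{massless}(a), it is enough to show that $S_i$ is semistable when $x=\exp(i\omega)$, $t=\frac12$ and $s$ is small. Otherwise it has a stable quotient $Q$ in the heart, of class $(r,D,k)$, with
\[\Re Z(Q)=r\omega^2/2-k>0,\qquad 0\le D\cdot(\omega+s\alpha)\le s.\]
The zeroth cohomology sheaf of $Q$ is a quotient of $S_i$, so $r\le0$. If $r=0$ then $Q$ is a quotient sheaf of $S_i$, so $k\ge0$. If $r<0$ then $D^2\le0$ by the Hodge index theorem, and $v(Q)^2\ge-2$ gives $k\ge-1$. Both cases contradict $\Re Z(Q)>0$.
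\end{proof}

Fix $x$, $t$ and $E$. By Lemmas \ref{constant} and \ref{massless}, the stable factors of $E$ in $\sigma(x,s,t)$ are independent of $s$ for small $s$. The phases of the massive ones converge as $s\to0$. Let $\P_x(\phi)\subset D(Y)$ consist of the objects $f_*E$ for which all these limits equal $\phi$. This does not depend on $t$, because $f_*E(\theta,k)$ does not depend on $k$ by Lemma \ref{trunc}.

\begin{prop}\label{limit}
The pair $\bar\sigma(x)=(\Omega_x,\P_x)$ lies in $\Stab(Y)$ and depends continuously on $x$. Its stable objects have classes $\bar v$ with $v^2\ge-2$.
\end{prop}

\begin{proof}
Applying $f_*$ to the HN filtration of $E$ for small $s$, and grouping factors with the same limit phase, gives a HN filtration of $f_*E$. A nonzero object of $\P_x(\phi)$ is an iterated extension of images of massive stable objects, and each of these images lies in $\P_x(\phi)$. This gives compatibility with the central charge, the support property by \eqref{support}, and the last assertion.

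Now let $f_*E\in\P_x(\phi)$ and $f_*E'\in\P_x(\phi')$ with $\phi>\phi'$. Choose a generic $\theta$ between them, and take $t=\theta$ and $s$ small. After truncating, we may assume that $E\in\P(>\theta)$ and $E'\in\P(\le\theta)$. The $S_i$ are simple in the heart $\P(\theta-1,\theta]$, so $\K$ consists of the objects with cohomology in the Serre subcategory $\A_0$. A morphism $f_*E\to f_*E'$ is a roof $E\leftarrow E''\to E'$ whose first arrow has cone in $\K$. We can replace $E''$ by $\tau_{>\theta}E''$, so the morphism is zero.

For continuity, fix $0<\epsilon'<\frac18$. If $x'$ is close to $x$, then
\[|(\Omega_{x'}-\Omega_x,v(F))|<\sin(\pi\epsilon')\,|Z(F)|\]
for all $\sigma(x,s,t)$-stable objects $F$, uniformly in $s$ and $t$. This is because the left side vanishes on the $S_i$. By \cite[Theorem 7.1]{Br07}, the slicings of $\sigma(x,s,t)$ and $\sigma(x',s,t)$ are within $\epsilon'$ of each other. Taking $t=\phi$, any object of $\P_x(\phi)$ has a lift whose phases in $\sigma(x,s,t)$ are within $\epsilon'$ of $\phi$ for all small $s$. So it lies in $\P_{x'}[\phi-2\epsilon',\phi+2\epsilon']$.
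\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $\Stab^\dagger(Y)$ be the image of $\bar\sigma$. It is connected and open. Suppose that $\tau=\lim\bar\sigma(x_k)$ lies in its closure, and take $v\in\N(X)$ with $v^2\ge-2$ and $\bar v\ne0$. By (S3) and Lemma \ref{massless}(b), at each $x$ there is an object of class $\bar v$ with mass at most $2|(\Omega_x,v)|$. Masses in $\bar\sigma(x_k)$ and in $\tau$ are uniformly comparable for large $k$. So the support property for $\tau$ gives $|Z_\tau(\bar v)|\ge c'\|\bar v\|$, with $c'>0$ independent of $v$.

It follows that the kernel of $Z_\tau$ is negative definite and misses $\Delta(Y)$. The charge of $\tau$ thus lies in $\P_0^+(Y)$, and $\tau\in\Stab^\dagger(Y)$ by uniqueness of lifts. Hence $\Stab^\dagger(Y)$ is a connected component, and it covers $\P_0^+(Y)$.

For $g\in\pi_1(\P_0^+(Y))$, (S1) gives a unique cohomologically trivial $\Phi_g\in\Aut D(X)$ with
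\[\Phi_g\,\sigma(x,s,t)=\sigma(gx,s,t).\]
By Lemma \ref{curves} we have $\Phi_g(S_i)\cong S_i$. So $\Phi_g$ descends to $\bar\Phi_g\in\Aut^0D(Y)$, and $\bar\Phi_g\bar\sigma(x)=\bar\sigma(gx)$.

Finally, for $x\in\V$ every skyscraper sheaf on $Y$ lies in $\P_x(1)$ and has charge $-1$. If $x=\exp(i\omega)$ with $\omega$ integral, then $\Re Z$ takes integer values, so these sheaves are stable.
\end{proof}

Call an equivalence $D(Y)\to D(Y')$ \emph{standard} if it is a composite of an isomorphism, a tensor product with a line bundle, and a shift. The construction shows that standard equivalences take $\Stab^\dagger(Y)$ to $\Stab^\dagger(Y')$.

\section{Passing through holes}\label{sec:holes}

From now on we assume that $\rho(Y)=1$.

\subsection*{Mass functions}
Let $\h=\P^+(Y)/\GL_2^+(\R)$ be the hyperbolic plane, and let $\h^o\subset\h$ be the complement of the holes. Let $M$ be the universal cover of $\h^o$, with the metric pulled back from $\h$. Then $\P_0^+(Y)\cong\GL_2^+(\R)\times\h^o$, and $\tP\cong\widetilde{\GL}{}_2^+(\R)\times M$ is contractible.

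Call $x\in\tP$ \emph{normalized} if $\Re\Omega_x$ and $\Im\Omega_x$ are orthonormal. For $F\in D(Y)$, the mass of $F$ at normalized points defines a continuous function $m_F\colon M\to\R_{\ge0}$.

\begin{lemma}[{cf.\ \cite[Proposition 3.7]{FLL}}]\label{convex}
The function $m_F$ is convex along geodesics in $M$.
\end{lemma}

\begin{proof}
Let $a_j$ be the classes of the HN factors of $F$ at a point. Nearby we have $m_F\ge\sum|Z(a_j)|$, with equality at that point. So it is enough to show that each $|Z(a_j)|$ is convex. Along a geodesic we can take the normalized charge to be $e_1\cosh s+e_3\sinh s+ie_2$, where the $e_j$ are orthogonal of squares $1,1,-1$. Then $\Im Z(a_j)$ is constant, and $y=\Re Z(a_j)$ satisfies $y''=y$. So $|y|$ is convex, and hence so is $|Z(a_j)|$.
\end{proof}

Let $\overline M$ be the metric completion of $M$. Each point $p\in\overline M\setminus M$ lies over a hole, and is a cone point of infinite angle. Any two points of $\overline M$ are joined by a shortest path \cite[Theorem 6.1]{Al}. Such a path consists of finitely many geodesic segments in $M$, which meet at cone points with angles at least $\pi$.

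\subsection*{Near a hole}
Fix a cone point $p$, and a normalized charge $\Omega_0$ for the hole below it. Let $\xi\in\Lambda\otimes\R$ span the negative line orthogonal to $\Omega_0$. A punctured neighbourhood of $p$ is parametrized by a continuous lift $x(r,t)\in\tP$ of the charges
\[\Omega_0+re^{i\pi t}\xi,\qquad 0<r\ll1,\quad t\in\R.\]
For fixed $t$ we get a geodesic ray from $p$. The distance along it is $r\sqrt{-\xi^2}+O(r^3)$, and the angle between two rays is $\pi|t-t'|$. Normalizing $x(r,t)$ multiplies masses by $1+O(r^2)$.

The root system $\Delta_0$ of $\Omega_0$ has rank $n+1$, and its roots orthogonal to $\xi$ are those of $R$. So the vector $\xi+s\alpha$, for small $s>0$, determines simple roots $\delta_0,\delta_1,\dots,\delta_n$ extending those of $R$. We scale $\xi$ so that $(\xi,\delta_0)=1$. Then
\begin{equation}\label{xi}
(\xi,\delta_i)\ge0\text{ for all }i,\qquad\text{and}\qquad\xi=-\textstyle\sum c_i\delta_i\text{ with all }c_i\ge0.
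\end{equation}
For $s\ll r$, the stability conditions $\sigma(x(r,t),s,t)$ belong to a family $\sigma(\rr,t)$ as in Section \ref{sec:massless}. Its massless stable objects of phase $t$ are $T_i=S_i$ for $i\ge1$, and one further object $T_0$. We use the notation of Lemma \ref{trunc} for this family. We fix $E\in D(X)$, and abbreviate $(\xi,v(-))$ to $\xi(-)$.

\begin{lemma}\label{cross}
If $\theta\le\theta'$ are generic, then
\[(-1)^k\big(\xi(E(\theta',k-1))-\xi(E(\theta,k))\big)\ge0.\]
\end{lemma}

\begin{proof}
By shifting we may assume that $k=0$. If $\theta'-\theta<1$, choose $t$ with $\theta,\theta'\in(t,t+1)$. We get a morphism $E(\theta',0)\to E(\theta,0)$ over $E$. Its cone $A$ lies in $\P(t,t+1)$, so
\begin{equation}\label{vanish}
\Hom(\B[j],A)=0\ \text{ for }j>0,\qquad\Hom(A,\B[j])=0\ \text{ for }j\le0.
\end{equation}
For general $\theta'$ we compose such morphisms, and the cone $A$ still satisfies \eqref{vanish}.

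Let $L\in\B$ be the cone of $E(\theta',0)\to E(\theta',-1)$. We must show that $\xi(A)\le\xi(L)$. Writing cones as quotients and putting $W=E/E(\theta',0)$, we have triangles
\[A\to W\to E/E(\theta,0),\qquad L\to W\to E/E(\theta',-1).\]
There are no maps from $\B[j]$ to $E/E(\theta,0)$ for $j>0$, and none to $E/E(\theta',-1)$ for $j\ge0$. Hence for $B\in\B$ we have
\[\Hom(B,A)\subset\Hom(B,W)=\Hom(B,L).\]
Choose a maximal subobject $L'\subset L$ in $\B$ whose inclusion lies in $\Hom(L',A)$, and let $N$ be the cone of $L'\to A$.

We claim that $\Hom(T_i,N)=0$. A nonzero map gives an extension $L'\to L''\to T_i$ in $\B$, with a map $L''\to A$ extending the given one. The induced map $L''\to L$ is injective on $L'$. If it had a kernel, the kernel would map isomorphically to $T_i$ and by zero to $A$, so the map $T_i\to N$ would vanish. Thus $L''\subset L$, contradicting maximality.

By \eqref{vanish} and the injectivity of $\Hom(T_i,L')\to\Hom(T_i,A)$, we also have $\Hom(T_i[j],N)=0$ for $j>0$, and $\Hom(N,T_i[j])=0$ for $j\le0$. By Serre duality, $\Hom^j(T_i,N)$ therefore vanishes for $j\ne1$. So $(\delta_i,v(N))\ge0$ for all $i$. Now \eqref{xi} gives $\xi(N)\le0$, and $\xi(A)\le\xi(L')\le\xi(L)$.
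\end{proof}

For generic $\theta$, take $t\in(\theta,\theta+1]$ and $\rr$ small. Let $H(\theta)$ be the direct sum of the cohomology objects of $E$ in the heart $\P(\theta,\theta+1]$. By Lemma \ref{trunc} it does not depend on these choices, and
\[v(H(\theta))=\sum_j(-1)^j(y_j-y_{j+1}),\qquad y_j=v\big(E(\theta+j,j-1)\big).\]
Define $G(\theta)=\xi(H(\theta))$.

\begin{prop}\label{two}
If $\theta,\theta'$ are generic and $\theta'\ge\theta+1$, then $G(\theta)+G(\theta')\ge0$.
\end{prop}

\begin{proof}
Rearranging the sums gives
\begin{equation}\label{sum}
v(H(\theta))+v(H(\theta'))=2\sum_k(-1)^k\Big(v\big(E(\theta'+k,k-1)\big)-v\big(E(\theta+k+1,k)\big)\Big),
\end{equation}
with finitely many nonzero terms. Apply Lemma \ref{cross} to each of them.
\end{proof}

\subsection*{Convexity}
The function $G$ controls the mass of $F=f_*E$ near $p$.

\begin{lemma}\label{derivative}
There is a number $m_F(p)$ such that, for each $t$,
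\[m_F(x(r,t))=m_F(p)+r\,D(t)+O(r^2),\qquad D(t)=\frac\pi2\int_{t-1}^t\sin\pi(t-\theta)\,G(\theta)\,d\theta.\]
\end{lemma}

\begin{proof}
Fix $t$. By Lemma \ref{massless}(b), the mass of $F$ is bounded as $r\to0$. By Proposition \ref{limit} and \eqref{support}, only finitely many classes occur among its stable factors. So by Lemma \ref{constant} these factors are independent of $r$ for small $r$. Let $a_j$ be their classes, and $\phi_j$ the limits of their phases. Then
\begin{equation}\label{expansion}
m_F(x(r,t))=\sum_j|(\Omega_0,a_j)|+r\sum_j\cos\pi(t-\phi_j)\,(\xi,a_j)+O(r^2).
\end{equation}
For generic $\theta\in(t-1,t)$ we have
\begin{equation}\label{signs}
\bar v(H(\theta))=\sum_j\sgn\big(\sin\pi(\phi_j-\theta)\big)\,a_j.
\end{equation}
The formula for $D(t)$ follows from the identity
\[\cos\pi(t-\phi)=\frac\pi2\int_{t-1}^t\sin\pi(t-\theta)\,\sgn\big(\sin\pi(\phi-\theta)\big)\,d\theta.\]
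Similarly, the constant term in \eqref{expansion} equals
\[\frac\pi2\int_{t-1}^t\Im\big(e^{-i\pi\theta}(\Omega_0,v(H(\theta)))\big)\,d\theta.\]
By \eqref{sum} and Lemma \ref{trunc}, the class $v(H(\theta))+v(H(\theta+1))$ lies in the span of $\Delta_0$. So the integrand has period 1, and the constant term is independent of $t$.
\end{proof}

\begin{prop}\label{globalconvex}
For every $F\in D(Y)$, the function $m_F$ is convex along shortest paths in $\overline M$.
\end{prop}

\begin{proof}
By Lemmas \ref{convex} and \ref{derivative}, $m_F$ is continuous along the path and convex on each segment. At a cone point the path runs along rays $t$ and $t'$ with $|t-t'|\ge1$. By Proposition \ref{two},
\[D(t)+D(t')=\frac\pi2\int_0^1\sin(\pi u)\,\big(G(t-u)+G(t'-u)\big)\,du\ge0.\]
So the slope does not decrease there.
\end{proof}

\section{Perfect semirigid objects}

Call $E\in D(X)$ \emph{point-like} if $E\in\K^\perp$, the class $v(E)$ is nonzero and isotropic, and $\dim\Hom^*(E,E)=4$. By (R3), the object $f^*\Phi(\O_y)$ is point-like whenever $\Phi$ is an equivalence from the derived category of another such surface to $D(Y)$, and $y$ is a smooth point.

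\subsection*{Total cohomology}
When $R=0$, the first inequality below follows from the spectral sequence argument of Ishii and Uehara \cite[Section 3]{IU}, which extends a lemma of Mukai. Our task is to make up for the increase of the square under projection to $\Lambda$.

\begin{prop}\label{cone}
Let $\A\subset D(X)$ be the heart of a bounded t-structure in which the $S_i$ are simple objects. Let $E$ be point-like, and put $H=\bigoplus_kH^k_\A(E)$. Then $\bar v(H)^2\le0$. If $S\in\A\cap\K^\perp$ is a simple spherical object, then
\[\bar v(H)^2\le-2\hom(S,H)\hom(H,S).\]
\end{prop}

We first describe how $H$ meets the Serre subcategory $\A_0\subset\A$. Let $d\colon H\to H[2]$ be the sum of the connecting morphisms $H^k\to H^{k-1}[2]$. For $B\in\A_0$, the spectral sequence $\Hom^j(B,H^k)\Rightarrow\Hom^{j+k}(B,E)=0$ has three columns. So $\Hom^1(B,H)=0$, and $d$ induces an isomorphism
\begin{equation}\label{duality}
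\Hom(B,H)\cong\Hom^2(B,H)=\Hom(H,B)^*.
\end{equation}

Let $I$ be the largest subobject and $P$ the largest quotient of $H$ lying in $\A_0$. These exist by (R2), and they are graded by $k$. Let $\iota\colon I\to P$ be the composite map. The functors $\Hom(-,H)$ and $\Hom(H,-)$ are exact on $\A_0$, so $I$ is injective and $P$ is projective. The isomorphism \eqref{duality} identifies $I$ with $\nu P$. Under this identification, the functional $\tau(g)=\tr(d\circ g)$ on $\Hom(P,I)\subset\End(H)$ satisfies
\begin{equation}\label{trace}
\tau(\nu(h)\circ g)=\tau(g\circ h)\qquad\text{for }h\in\End(P).
\end{equation}

Write $[B]\in\Z^n$ for the dimension vector of $B\in\A_0$, and $\Gamma$ for the Cartan matrix of $R$. Put $\mu_i=\hom(S_i,H)$. Then
\[\hom(B,H)=\hom(H,B)=\mu\cdot[B],\qquad\chi(S_i,H)=2\mu_i.\]
So the component of $v(H)$ in $R\otimes\Q$ has coordinates $w=2\Gamma^{-1}\mu$, and
\begin{equation}\label{project}
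\bar v(H)^2=v(H)^2+2\mu\cdot w.
\end{equation}

A pair of graded subobjects $U\subset I$ and $K\subset P$ will be called \emph{admissible} if $\iota(U)\subset K$ and $\nu^{-1}U\subset K$. Its \emph{weight} is the vector $z=[U]+[P/K]-w$.

\begin{lemma}\label{pair}
There is an admissible pair whose weight satisfies $\mu\cdot z\ge0$.
\end{lemma}

\begin{proof}
For $\lambda\in\R^n_{\ge0}$, let $h(\lambda)$ be the maximum of $\lambda\cdot z$ over the finitely many weights of admissible pairs. Write $\lambda^*_i=\lambda_{i^*}$. We have $\chi(S_i,P)=\mu_i+\mu_{i^*}$, so the pair $U=K=0$ has weight $\Gamma^{-1}(\mu^*-\mu)$. Therefore $h(\lambda)\ge0$ whenever $\lambda=\lambda^*$.

Suppose next that $\lambda_i>\lambda_{i^*}$, and that $(U,K)$ attains $h(\lambda)$. We claim that $(\Gamma z)_i\ge0$. The object $N=\ker(H\to P/K)/U$ has $\chi(S_i,N)=-(\Gamma z)_i$. So if the claim fails, $S_i$ is a subobject or a quotient of a graded piece of $N$.
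\begin{itemize}
\item If it is a subobject, we get $U\subset U'\subset I$ with $U'/U\cong S_i$ and $\iota(U')\subset K$. Put $K'=K+\nu^{-1}U'$. Then $K'/K$ is zero or $S_{i^*}$.
\item If it is a quotient, we get $K'\subset K$ with $K/K'\cong S_i$ and $\iota(U)\subset K'$. Put $U'=U\cap\nu K'$. Then $U/U'$ is zero or $S_{i^*}$.
\end{itemize}
In both cases $(U',K')$ is admissible, and $\lambda\cdot z$ has increased by at least $\lambda_i-\lambda_{i^*}>0$. This proves the claim.

Now assume that $h(\mu)<0$. Among all $\lambda\in\R^n_{\ge0}$ with $h(\lambda)\le h(\mu)$, choose one which minimizes the sum of the entries of $\Gamma^{-1}\lambda$. This is possible because the sum is a proper function on $\R^n_{\ge0}$. Since $h(\lambda)<0$, we have $\lambda_i>\lambda_{i^*}$ for some $i$. For small $\epsilon>0$, the vector $\lambda'=\lambda-\epsilon\Gamma e_i$ is non-negative, and the claim gives $h(\lambda')\le h(\lambda)$. This contradicts the choice of $\lambda$.
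\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Consider the spectral sequence
\[\bigoplus_k\Hom^j(H^k,H^{k+l})\Longrightarrow\Hom^{j+l}(E,E).\]
Its only differential is a map $\partial\colon\End(H)\to\Hom^2(H,H)=\End(H)^*$. On each summand it has the form $g\mapsto\pm d\circ g\pm g\circ d$ \cite[Proposition 3.1]{IU}. We regard $\partial$ as a bilinear form on $\End(H)$.

Suppose that this form vanishes on $V_1\times V_2$ for subspaces $V_1,V_2$. Then its rank is at most $2\hom(H,H)-\dim V_1-\dim V_2$, and so
\begin{equation}\label{rank}
4=\hom^1(H,H)+2\hom(H,H)-2\operatorname{rk}\partial\ge v(H)^2+2\dim V_1+2\dim V_2.
\end{equation}

Take $(U,K)$ as in Lemma \ref{pair}, and let $g_1\in\Hom(H,U)$ and $g_2\in\Hom(P/K,H)$. We view both as maps $P\to I$. Then $\tau(g_2\iota g_1)=0$, because $\iota(U)\subset K$. Moreover $g_1\iota=\nu(h)$ for an endomorphism $h$ of $P$ with image in $\nu^{-1}U\subset K$. So $\tau(g_1\iota g_2)=\tau(g_2h)=0$ by \eqref{trace}. Since $U$ and $K$ are graded, this applies to each component of $g_1$ and $g_2$, and hence $\partial(g_1,g_2)=0$.

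The identity of $H$ is induced by the identity of $E$, so it lies in the left kernel of $\partial$. Dually, the trace on $\Hom^2(E,E)$ gives an element $e$ of the right kernel, which is $\pm1$ on each $H^k$. As $H\notin\A_0$, we can take
\[V_1=\C\cdot\mathrm{id}\oplus\Hom(H,U),\qquad V_2=\C\cdot e\oplus\Hom(P/K,H).\]
Then \eqref{project} and \eqref{rank} give $\bar v(H)^2\le-2\mu\cdot z\le0$.

For the second inequality, replace $U$ in $V_1$ by the subobject $U\oplus(\Hom(S,H)\otimes S)$ of $H$. This subobject is proper, because $v(E)$ does not lie in the negative definite lattice $R\oplus\Z v(S)$. The form still vanishes, because $\Hom^*(S,P/K)=0$. The dimension of $V_1$ increases by $\hom(S,H)\hom(H,S)$.
\end{proof}

\subsection*{Standard equivalences}
The following two statements will allow us to recognize a standard equivalence.

\begin{lemma}\label{finite}
Suppose that all skyscraper sheaves are stable of phase 1 in some point of $\Stab(Y)$. Then every stable object $F$ whose class is a multiple of $(0,0,1)$ has finite support.
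\end{lemma}

\begin{proof}
We may assume that $F$ has phase 1. Let $y$ be a smooth point with $\O_y\not\cong F$. Stability and Serre duality give $\Hom^j(\O_y,F)=0$ for $j\ne1$, and $\chi(\O_y,F)=0$. So $y$ is not in the support of $F$.
\end{proof}

\begin{prop}\label{standard}
Let $Y$ and $Y'$ be K3 surfaces of Picard rank 1 with rational double points, and let $\Theta\colon D(Y)\to D(Y')$ be an equivalence. If $\Theta(\O_y)$ has finite support for one smooth point $y$, then $\Theta$ is standard.
\end{prop}

\begin{proof}
A complex with finite support, only scalar endomorphisms and no negative self-extensions is a shift of a skyscraper sheaf. This is \cite[Lemma 4.5]{Hu}, whose proof does not use smoothness. So $\Theta(\O_y)$ is a shift of some $\O_{y'}$, and $y'$ is smooth by (R3).

Let $z\ne y$ be another smooth point. Then $\Theta(\O_z)$ is orthogonal to $\O_{y'}$, so its cohomology sheaves are torsion. Apply Proposition \ref{cone} to the perverse heart of (R1). It shows that the sum of these sheaves has a class of non-positive square. Since $\rho(Y')=1$, its support contains no curve. So $\Theta(\O_z)$ is again a shift of the skyscraper sheaf of a smooth point. The same holds for $\Theta^{-1}$.

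By orthogonality, $\Theta$ then preserves the property of being supported on the singular locus. So it induces a bijection on all skyscraper sheaves, up to shift. The perfect complex $\Theta(\O_Y)$ therefore has one-dimensional fibres, and is a shifted line bundle. Hence all the shifts are equal, and we may take them to be zero.

Now $\Theta$ preserves the standard t-structures, since these are determined by maps to skyscraper sheaves. Its restriction to coherent sheaves is standard by Gabriel's theorem \cite{CG}. Finally, an autoequivalence which is isomorphic to the identity on an ample sequence is isomorphic to the identity \cite[Section 9 and Appendix B]{LO}.
\end{proof}

\section{Conclusion of the proof}

\subsection*{Contractibility}
The first part of the main theorem follows from convexity, by the argument of \cite[Section 4.1]{FLL}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
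Since $\tP$ is contractible, it is enough to show that $\bar\sigma$ is injective. Suppose that $g\in\pi_1(\P_0^+(Y))=\Z\times\pi_1(\h^o)$ satisfies $\bar\sigma(gx)=\bar\sigma(x)$ for one $x$, and hence for all $x$. Then the action of $g$ on $\overline M$ preserves every function $m_F$.

Let $p$ be a cone point, and put $F=f_*T_0$. This object is semistable near $p$, and $m_F(x(r,t))=r+O(r^2)$ for every $t$. By Proposition \ref{globalconvex}, $p$ is the only zero of $m_F$ on $\overline M$. So $g$ fixes $p$.

The stabilizer of $p$ in $\pi_1(\h^o)$ is generated by a loop around the corresponding hole. There are at least two holes, since each line bundle gives one, and their loops are independent in $H_1(\h^o,\Z)$. Hence $g\in\Z$. But then $g$ shifts all phases by $\pm2g$, so $g$ is trivial.
\end{proof}

\subsection*{Reducing the mass of a point}
In this subsection $Y$ is locally factorial, so that $\N(X)=\Lambda\oplus R$. If $v^2\ge-2$ and $\bar v^2<0$, then $v=\bar v$ and $v^2=-2$, because both summands are even. So the holes correspond to the pairs $\pm\delta\in\Lambda$ with $\delta^2=-2$. At a cone point we have $\xi=-\delta_0/2$ and $T_0\in\K^\perp$.

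Fix a point-like object $E$, and put $F=f_*E$.

\begin{lemma}\label{window}
For each cone point there is a number $t_0$ such that, for generic $\theta$, we have $G(\theta)<0$ on $(t_0-1,t_0)$ and $G(\theta)\ge0$ outside $[t_0-1,t_0]$.
\end{lemma}

\begin{proof}
By Proposition \ref{two}, the set where $G<0$ has diameter at most 1. So it is enough to show that it meets $\theta+\Z$ for every generic $\theta$. Suppose not. Since $G$ takes values in $\frac12\Z$, we can choose $\theta$ in its class so that $G(\theta)\ge0$ is minimal. Put $H=H(\theta)$ and $S=T_0$.

Apply \eqref{sum} with $\theta'=\theta+1$. By Lemma \ref{trunc}, the right side is twice the class of the subobject of $H$ of phase $\theta+1$ at $t=\theta+1$. This subobject lies in $\B$, so it is the direct sum of an object of $\A_0$ and $\hom(S,H)$ copies of $S$. The same argument at $t=\theta$ applies to the quotient of $H$ of phase $\theta$. Thus
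\[G(\theta)+G(\theta+1)=2\hom(S,H),\qquad G(\theta-1)+G(\theta)=2\hom(H,S).\]
By minimality, $G(\theta)$ is at most $\hom(S,H)$ and at most $\hom(H,S)$.

At $t=\theta+1$, the objects $S$ and $S_i$ are simple in $\P(\theta,\theta+1]$. So Proposition \ref{cone} gives $\bar v(H)^2\le-2G(\theta)^2$. On the other hand,
\[\bar v(H)^2=|(\Omega_0,v(H))|^2-2G(\theta)^2.\]
Hence $(\Omega_0,v(H))=0$, which means that $E$ has no massive factors. This is impossible, since $v(E)$ is nonzero and isotropic.
\end{proof}

As in \cite[Lemma 3.2]{BB}, the nonzero vectors of non-positive square in $\Lambda\otimes\R$ form two opposite convex cones. Two vectors in the same cone pair negatively, unless they are isotropic and proportional.

\begin{lemma}\label{descend}
Assume that $\inf_Mm_F>0$. Then for every $x\in M$ there is a cone point $p$ with $m_F(p)<m_F(x)$.
\end{lemma}

\begin{proof}
Represent $x$ by a normalized point of $\tP$. Let $a_j$ and $\phi_j$ be the classes and phases of the HN factors of $F$. For $\theta$ not congruent to any $\phi_j$ modulo $\Z$, put
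\[u_\theta=\sum_j\sgn\big(\sin\pi(\phi_j-\theta)\big)\,a_j\ne0.\]
Proposition \ref{cone}, applied to the heart $\P(\theta,\theta+1]$ of $\sigma(x,s,\theta+1)$ for small $s$, gives $u_\theta^2\le0$. Since $u_{\theta+1}=-u_\theta$, there is a phase at which $u_\theta$ changes cone. After rotating, we may assume that this phase is $0$. Let $u_-$ and $u_+$ be the values just below and just above it. Then $u_-$ and $-u_+$ lie in the same cone $\CC$, and so does $a=\frac12(u_--u_+)$.

Consider $\sigma=\sigma(x,s,0)$ for small $s$. Its charge has the same imaginary part as $\Omega_x$. So $a=\sum\bar v(A_l)$, where the $A_l$ are the massive stable factors of $E$ of integer phase, shifted to have phase $0$.

A massive stable object of phase $0$ pairs non-negatively with every $\delta_i$. Its component in $R$ is therefore a non-positive combination of the $\delta_i$. It follows that any two non-isomorphic such objects satisfy
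\begin{equation}\label{pairing}
(\bar v(A),\bar v(A'))\ge(v(A),v(A'))\ge0.
\end{equation}

\emph{Case 1: no $\bar v(A_l)$ lies in the interior of $\CC$.} Then $(\bar v(A_l),a)\ge0$ for every $l$. This follows from \eqref{pairing} if $\bar v(A_l)^2\ge0$. Otherwise $\bar v(A_l)$ lies in the interior of $-\CC$, and the inequality is strict. Since $a^2\le0$, all these pairings vanish. So $a$ is isotropic and each $\bar v(A_l)$ is a multiple of $a$. The vectors $u_\pm$ are then multiples of $a$ as well, so $\Im Z(u_\pm)=0$. Hence every $\phi_j$ is an integer, and every $a_j$ is a multiple of $a$.

Consider the charges $\Omega_x+\lambda a\in\P^+(Y)$ for $\lambda\ge0$. Suppose that one of them is orthogonal to a class $\delta'\in\Lambda$ of square $-2$. We can choose the sign so that $Z(\delta')>0$ and $(a,\delta')<0$. By (S3) there is a $\sigma$-semistable object of class $\delta'$ and phase $0$. Applying \eqref{pairing} to its stable factors gives $(a,\delta')\ge0$, a contradiction.

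So this path lifts to $\tP$. Along it $\Im Z$ and $Z(a)$ are constant, and hence so is the mass of $F$. The real part of the charge stays orthogonal to the imaginary part, and its square $1+2\lambda Z(a)$ tends to infinity. Thus $m_F\to0$, contrary to our assumption.

\emph{Case 2: some $\delta=\bar v(A_l)$ lies in the interior of $\CC$.} Then $\delta=v(A_l)$ and $\delta^2=-2$. The charges $\Omega_x+\lambda\delta$, for $0\le\lambda\le Z(\delta)/2$, trace the geodesic in $\h$ from $x$ to the hole of $\delta$.

We claim that this geodesic meets no other hole. If it met the hole of $\delta'$, we could assume as before that $Z(\delta')>0$ and $(\delta,\delta')<0$. A semistable object of class $\delta'$ and phase $0$ then has $A_l$ as a stable factor, so $Z(\delta')>Z(\delta)$. But $|Z(\delta')|$ is $\sqrt2$ times the hyperbolic sine of the distance from $x$ to the hole of $\delta'$, and likewise for $\delta$. So the hole of $\delta'$ is further away, proving the claim.

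The geodesic therefore lifts to a segment from $x$ to a cone point $p$. Choose the notation at $p$ so that $\delta_0=\delta$ and the segment is the ray $t=0$. Since $\Im Z$ is constant along it, the vectors $u_\pm$ do not change, and factors of non-integer phase have non-integer limit phase. So by \eqref{signs}, the class $\bar v(H(\theta))$ equals $u_-$ for $\theta$ just below $0$, and equals $-u_+$ for $\theta$ just above $-1$.

Both vectors lie in $\CC$, so $G>0$ near both ends of $(-1,0)$. By Lemma \ref{window} we have $G\ge0$ on the whole interval, and so $D(0)>0$. Lemma \ref{convex} now gives $m_F(p)<m_F(x)$.
\end{proof}

\begin{prop}\label{zero}
If $Y$ is locally factorial and $E$ is point-like, then $\inf_Mm_{f_*E}=0$.
\end{prop}

\begin{proof}
At the hole of $\delta$ we have $|(\Omega_0,a)|^2=a^2+\frac12(a,\delta)^2\in\frac12\Z$ for all $a\in\Lambda$. By \eqref{expansion}, the values of $m_F$ at cone points therefore lie in a closed discrete subset of $\R_{\ge0}$. Choose a cone point $p$ at which the value is least. Lemma \ref{window} gives $D(t_0)<0$, so some $x\in M$ has $m_F(x)<m_F(p)$. If the infimum were positive, Lemma \ref{descend} would contradict the choice of $p$.
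\end{proof}

\subsection*{Final steps}
As in \cite{Ou}, we use a moduli space of isotropic objects to pass to a geometric stability condition.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\Phi\in\Aut D(Y)$, and let $y$ be a smooth point. Write $v,w\in\Lambda$ for the classes of $F=\Phi(\O_y)$ and $\Phi(\O_Y)$. Thus $v^2=0$, $w^2=-2$ and $(v,w)=-1$. By Proposition \ref{zero}, there is a normalized point $x$ with $m_F(x)<\frac14$.

We claim that
\begin{equation}\label{small}
a\in\Lambda,\quad a^2\ge-2,\quad|(\Omega_x,a)|<\tfrac14\quad\Longrightarrow\quad a\in\Z v.
\end{equation}
The components of $v$ and $a$ along the negative line $\Omega_x^\perp$ have lengths less than $\frac14$ and $\frac32$ respectively. So $|(a,v)|<1$, and hence $(a,v)=0$. The form on $v^\perp$ is positive semidefinite with radical $\Z v$, and $a^2<\frac1{16}$. This proves \eqref{small}.

Rescale and rotate $x$ so that $(\Omega_x,v)=-1$, and put $\sigma_s=\sigma(x,s,\frac12)$ for small $s$. Consider a stable factor of a $\sigma_s$-semistable object of class $v$ and phase 1. By \eqref{small}, its class projects to a multiple of $v$, so its charge is a negative integer. Hence all such semistable objects are stable, and they do not depend on $s$.

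By (S3), there is an equivalence $\Psi\colon D(X')\to D(X)$ such that every $\Psi^{-1}\sigma_s$ is geometric. We use it to identify $\N(X)$ with $\N(X')$. Then $v=(0,0,1)$, and after composing with a line bundle we have $w=(1,0,1)$. It follows that $\NS(X')=\Z h\oplus R$ for some class $h$. The charge of $\Psi^{-1}\sigma_s$ is
\[\exp(\beta+i\omega)+is\alpha,\qquad\beta,\omega\in\R h,\quad\omega^2>16.\]

By (S2), the class $\omega+s\alpha$ is ample for all small $s$. So $\omega$ is big and nef, and the curves orthogonal to it have classes $\delta_1,\dots,\delta_n$. Let $X'\to Y'$ be their contraction. Then $\Psi^{-1}\sigma_s$ is one of the geometric stability conditions used to define $\Stab^\dagger(Y')$. By Lemma \ref{curves}, $\Psi$ takes the sheaves $\O_{C_i'}(-1)$ to the $S_i$. It therefore descends to an equivalence $\bar\Psi\colon D(Y')\to D(Y)$ which takes $\Stab^\dagger(Y')$ to $\Stab^\dagger(Y)$.

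In $\bar\Psi^{-1}\bar\sigma(x)$ the skyscraper sheaves of $Y'$ are semistable of phase 1. By \eqref{small} and Proposition \ref{limit} they are stable, and all stable factors of $\bar\Psi^{-1}F$ have classes in $\Z v$. By Lemma \ref{finite}, the object $\bar\Psi^{-1}F$ has finite support. So $\bar\Psi^{-1}\Phi$ is standard by Proposition \ref{standard}, and $\Phi$ preserves $\Stab^\dagger(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
By Theorem \ref{main}(a), the group $\pi_1(\P_0^+(Y))$ embeds in $\Aut^0D(Y)$ and acts freely on $\Stab^\dagger(Y)$. An automorphism of $Y$ lifts to $X$, where it fixes $\alpha$ and every $\sigma(x,s,t)$. So it acts trivially on $\Stab^\dagger(Y)$, and it commutes with each $\Phi_g$ by the uniqueness of $\Phi_g$.

Suppose that $\Phi\in\Aut^0D(Y)$ preserves $\Stab^\dagger(Y)$. After composing with some $\bar\Phi_g$, it fixes $\bar\sigma(x)$ for a point $x=\exp(i\omega)\in\V$ with $\omega$ integral. By Lemma \ref{finite} and Proposition \ref{standard} it is then standard. Since it fixes $\Lambda$ and preserves phases, it is an automorphism of $Y$.

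The subgroup in question is thus $\Aut Y\times\Z\times\pi_1(\h^o)$. The last factor is free, with one generator for each hole. A generator of $\Z$ acts on $\Stab^\dagger(Y)$ in the same way as $[2]$, so the two differ by an element of $\Aut Y$, and we can use $[2]$ instead. The final assertion follows from Theorem \ref{main}(b).
\end{proof}

\end{document}
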